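# Recurrence and transience of critically loaded Kelly networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the type of the open multiclass queueing networks of Kelly for all values of the loads. If no station is overloaded, the network is recurrent exactly when at most two stations are critically loaded, whatever the routing and the service disciplines. In the null recurrent cases we find the tail of the busy period, with an explicit constant that does not depend on the disciplines. The single-class problem can be treated by comparison with a reversible chain. We show that this comparison fails for multiclass networks, by giving a transient first-in-first-out network whose symmetrization is recurrent. The proofs bound the non-reversible capacity directly, using test functions and flows whose defects are summable against the invariant measure.

## 1. Introduction

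A basic question about an open queueing network is whether it keeps returning to the empty state. With several classes of customers, the answer need not be determined by the loads: Bramson [2] found transient first-in-first-out (FIFO) networks in which every load is below one. The main multiclass family with an explicit invariant measure is that of the product-form networks [1, 7], which we call Kelly networks. They allow arbitrary Markovian routing and disciplines such as FIFO, last-in-first-out, random order and processor sharing. Such a network is positive recurrent if all loads are below one, and transient if some load exceeds one. This article concerns the remaining case, in which the largest load equals one.

At critical load, FIFO networks of this kind are approximated by reflected Brownian motions [3, 15]. A scaling limit, however, does not decide recurrence. With two critical stations, the limit lies exactly on the border between recurrence and transience for Brownian motion in a wedge [13, 14], so small corrections could matter.

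With one class per station the model is a Jackson network. For two stations it is a random walk in a quadrant, for which we refer to [4]. The closest earlier work is the recent paper of Popov [10] on Jackson networks with any number of stations, some of them critical. It relies on the capacity theory of Gaudillière and Landim [6] and on the sector condition, under which a chain has the same type as its reversible symmetrization. We claim nothing new about the classification of Jackson networks. We know of no earlier classification of critical multiclass networks.

Two difficulties arise in the multiclass case. First, the state records the order of the classes in each queue. The queue lengths are not Markovian, and their drift depends on the classes in service. Second, a FIFO queue carries each class label from its tail to its head over a long time. This destroys the sector condition, and the symmetrized chain can have the wrong type.

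We prove three results. Theorem 3.1 gives the complete classification. Theorem 3.2 gives the exact tail of the busy period in the null recurrent cases. Proposition 4.1 shows that neither result can be obtained from the symmetrized chain.

The Dirichlet and Thomson principles for non-reversible chains are due to Gaudillière and Landim [6] and Slowik [12]. We use them in the relaxed form of Seo [11, Theorem 5.3], in which a test flow may have a residual divergence, controlled by the boundedness of the equilibrium potential. The version we need is proved in Section 5. The main work is the construction of test objects. We build them from the workloads of the network and of its time reversal. The first family is harmonic for the generator away from the boundary, and the second for its adjoint. After a linear change of coordinates, the two families typically differ by only the square root of the number of customers.

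#### Organization of the article

Section 2 defines the networks, and Section 3 states the main results. Section 4 describes the adjoint network and the failure of the sector condition. Section 5 contains the general capacity estimates. In Section 6 we deduce the main results from two propositions on test functions and test flows, which are proved in Sections 7 and 8.

## 2. Kelly networks

### 2.1. Route of a single customer

Let $\mathcal J$ and $\mathcal K$ be finite sets of *stations* and *classes*. Each class is served at one station, and each station serves at least one class. We write $k\in j$ if class $k$ is served at station $j$, and $\mathbf 1_j$ for the indicator of these classes.

Customers of class $k$ arrive from outside in a Poisson stream of rate $\alpha_k\ge0$ and require an exponential amount of service with mean $1/\mu_k$. After service they become of class $l$ with probability $P_{kl}$, or leave with probability $P_{k0}=1-\sum_{l\in\mathcal K}P_{kl}$. We assume that $P^n\to0$ and that the solution of the traffic equations
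$$\lambda_l=\alpha_l+\sum_{k}\lambda_kP_{kl}$$
is strictly positive. Put
$$\Lambda=\sum_k\alpha_k,\qquad \rho_k=\frac{\lambda_k}{\mu_k},\qquad \rho(j)=\sum_{k\in j}\rho_k .$$
Station $j$ is *critical* if $\rho(j)=1$ and *overloaded* if $\rho(j)>1$. Let $\mathcal C$ be the set of critical stations and $d=|\mathcal C|$.

Functions on $\mathcal K$ are extended by $u(0)=0$. The class of a customer who never waits is a killed Markov chain with generator
$$Au(k)=\mu_k\sum_{l\in\mathcal K\cup\{0\}}P_{kl}\,[u(l)-u(k)].$$
Let $G=(-A)^{-1}$. The traffic equations give
$$\sum_l\alpha_lu(l)=-\sum_k\rho_k\,Au(k).\tag{2.1}$$
Applying (2.1) to a product $uu'$ yields
$$\sum_l\alpha_l\,u(l)u'(l)+\sum_{k\in\mathcal K}\sum_{l\in\mathcal K\cup\{0\}}\lambda_kP_{kl}[u(l)-u(k)][u'(l)-u'(k)]=-\sum_k\rho_k\,(uAu'+u'Au)(k).\tag{2.2}$$

Define $d\times d$ matrices by
$$B_{ij}=\sum_{k\in j}\rho_k\,(G\mathbf 1_i)(k)\quad(i,j\in\mathcal C),\qquad \Sigma=B+B^{\mathsf T}.$$
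Let $S_j$ be the total service that a customer entering the network will require at station $j$.

**Lemma 2.1.** *We have $\Sigma_{ij}=\Lambda\,\mathbb E[S_iS_j]$. The matrix $\Sigma$ is positive definite, and $B$ is invertible.*

*Proof.* The killed chain started from $\alpha/\Lambda$ spends mean time $\rho_k/\Lambda$ in class $k$. The first claim follows from the Markov property.

For $z\in\mathbb R^{\mathcal C}$ take $u=u'=\sum_iz_iG\mathbf 1_i$ in (2.2). The right side equals $z\cdot\Sigma z=2z\cdot Bz$, and the left side is non-negative. If it vanishes, then $u=0$ on the entering classes and $u$ is constant along routes. Every class is reached because $\lambda>0$, so $u=0$ and $z=0$. ∎

### 2.2. The network

#### Definition of the dynamics

A state $\xi$ assigns to each station $j$ a finite word $(\xi_j(1),\dots,\xi_j(n_j))$ in the classes of that station. The empty state is denoted by $o$.

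A station $j$ holding $n$ customers works at total speed $\phi_j(n)$. We assume that $\phi_j(0)=0$, that $0<\phi_j(n)\le1$ for $n\ge1$, and that $\phi_j(n)=1$ for $n\ge n_0$, where $n_0\geq 1$ is fixed. This covers any finite number of servers.

The discipline is given by probability vectors $\gamma_j(\cdot,n)$ and $\delta_j(\cdot,n)$ on $\{1,\dots,n\}$:

- The customer in position $i$ receives the fraction $\gamma_j(i,n)$ of the work. If its class is $k$, it completes service at rate $\mu_k\phi_j(n)\gamma_j(i,n)$. It is then removed and routed according to $P$.
- A customer who finds $n-1$ others at station $j$ is inserted in position $i$ with probability $\delta_j(i,n)$.

As in [7, Chapter 3], each station is required to satisfy one of the following conditions.

**(K1)** The rate $\mu_k$ is the same for all $k\in j$.

**(K2)** $\gamma_j=\delta_j$.

Under (K1) the discipline is arbitrary. FIFO corresponds to $\gamma_j(1,n)=\delta_j(n,n)=1$. Condition (K2) includes processor sharing and preemptive last-in-first-out. For these two disciplines, phase-type service times are obtained by treating the phases as classes.

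Let $X_t$ be the resulting Markov chain and $q(\xi,\xi')$ its rates. Transitions that leave the state unchanged are included in $q$. The total rate is bounded. Put
$$Lf(\xi)=\sum_{\xi'}q(\xi,\xi')[f(\xi')-f(\xi)],\qquad \Gamma(f,g)(\xi)=\sum_{\xi'}q(\xi,\xi')[f(\xi')-f(\xi)][g(\xi')-g(\xi)],$$
so that $L(fg)=fLg+gLf+\Gamma(f,g)$.

#### Invariant measure

The chain is irreducible and has the invariant measure
$$m(\xi)=\prod_{j\in\mathcal J}\prod_{i=1}^{n_j}\frac{\rho_{\xi_j(i)}}{\phi_j(i)},\qquad m(o)=1 .$$
Kelly's proof is recalled in Section 4.1. We write $\langle f,g\rangle=\sum_\xi m(\xi)f(\xi)g(\xi)$, and $\|\cdot\|_p$ for the norm of $\ell^p(m)$. When no station is overloaded, let
$$\kappa=\prod_{j\in\mathcal C}\prod_{i\ge1}\frac1{\phi_j(i)}\;\prod_{j\notin\mathcal C}\;\sum_{n\ge0}\frac{\rho(j)^n}{\phi_j(1)\cdots\phi_j(n)} .$$
For single-server stations, $\kappa=\prod_{j\notin\mathcal C}(1-\rho(j))^{-1}$.

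#### Workloads

Let $N_k$ be the number of customers of class $k$. A *linear statistic* is a function $N_u=\sum_ku(k)N_k$. Its jumps are bounded.

Let $e_k(\xi)$ be the total speed devoted to class $k$, so that $\sum_{k\in j}e_k=\phi_j(n_j)$. Then $LN_u=\sum_l\alpha_lu(l)+\sum_ke_kAu(k)$, and (2.1) gives
$$LN_{Gv}=\sum_k(\rho_k-e_k)\,v(k)\qquad\text{for all }v:\mathcal K\to\mathbb R.\tag{2.3}$$
The *workload* $w_j=N_{G\mathbf 1_j}$ is the expected service that the customers now in the network will still require at $j$. It satisfies
$$Lw_j=\rho(j)-\phi_j(n_j),\qquad w_j\ge n_j/\max_k\mu_k .\tag{2.4}$$

### 2.3. Busy period and capacity

Let $T\in(0,\infty]$ be the *busy period*, that is, the time from an arrival to the empty network until the network is empty again. For $\epsilon>0$, the $\epsilon$-capacity of the empty state is
$$c_\epsilon=\Big(\int_0^\infty e^{-\epsilon t}\,\mathbb P_o[X_t=o]\,dt\Big)^{-1}.$$
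The chain is recurrent if and only if $c_\epsilon\to0$ as $\epsilon\to0$. Decomposing at the first return to $o$ gives
$$c_\epsilon=\epsilon+\Lambda\big(1-\mathbb E[e^{-\epsilon T}]\big).\tag{2.5}$$

## 3. Main result

**Theorem 3.1.** *A Kelly network with an overloaded station is transient. If no station is overloaded, the network is positive recurrent for $d=0$, null recurrent for $d\in\{1,2\}$, and transient for $d\ge3$.*

**Theorem 3.2.** *Suppose that no station is overloaded.*

1. *If $\mathcal C=\{1\}$, then as $t\to\infty$,*
$$\mathbb P[T>t]\sim\frac{\kappa}{\Lambda}\sqrt{\frac{2}{\pi\,\Sigma_{11}\,t}} .$$
2. *If $\mathcal C=\{1,2\}$, then as $t\to\infty$,*
$$\mathbb P[T>t]\sim\frac{4\kappa}{\Lambda\sqrt{\det\Sigma}}\,\arccos\!\Big(\frac{\Sigma_{12}}{\sqrt{\Sigma_{11}\Sigma_{22}}}\Big)\,\frac1{\log t}.$$

Both theorems are proved in Section 6.

*Remark 3.3.* The constants do not involve $\gamma_j$ or $\delta_j$. By Lemma 2.1, the routing enters only through the loads and the second moments $\mathbb E[S_iS_j]$ at the critical stations. For the $M/M/1$ queue with both rates equal to one, part (1) gives the classical tail $(\pi t)^{-1/2}$.

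*Notation 3.4.* Below, $C,c>0$ and the constants in $O(\cdot)$ depend only on the network and on fixed auxiliary functions. They never depend on the state or on the parameters $\epsilon$, $R$ and $K$.

## 4. Adjoint network and sector condition

### 4.1. Adjoint network

The adjoint network has the same $\mu_k$ and $\phi_j$, and
$$\alpha_k^*=\lambda_kP_{k0},\qquad P^*_{lk}=\frac{\lambda_kP_{kl}}{\lambda_l},\qquad \gamma_j^*=\delta_j,\qquad\delta_j^*=\gamma_j .$$
It is again a Kelly network, with the same $\lambda$, $\rho$, $\Lambda$ and $m$. Its objects are marked by a star.

Consider a transition that removes a class $k$ customer from position $i$ of station $j$, leaves an intermediate state $\zeta$, and inserts a class $l$ customer in position $i'$ of station $j'$. Its rate times the $m$-weight of its initial state is
$$m(\zeta)\,\lambda_kP_{kl}\;\gamma_j\big(i,n_j(\zeta)+1\big)\,\delta_{j'}\big(i',n_{j'}(\zeta)+1\big).$$
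The reverse transition of the adjoint network gives the same value. External arrivals and departures are checked in the same way. Hence
$$m(\xi)q(\xi,\xi')=m(\xi')q^*(\xi',\xi).\tag{4.1}$$
By (K1) and (K2), the two networks have the same total rate in each state. Summing (4.1) over $\xi$ shows that $m$ is invariant.

In both networks every state leads to $o$, since all customers eventually leave if no new ones arrive. By (4.1), $o$ also leads to every state. Thus both chains are irreducible.

The operators $L$ and $L^*$ are bounded on every $\ell^p(m)$. They satisfy $\langle f,Lg\rangle=\langle L^*f,g\rangle$ when $f$ and $g$ lie in spaces with conjugate exponents.

### 4.2. Failure of the sector condition

The *sector condition* is the bound $\langle g,Lf\rangle^2\le C\langle f,Lf\rangle\langle g,Lg\rangle$ for finitely supported $f$ and $g$. It implies that $L$ and $(L+L^*)/2$ have comparable capacities, and hence the same type [6, Lemmas 2.5 and 2.6].

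Consider three independent single-server FIFO stations. At each of them, customers arrive at rate $1$, are served at rate $2$, rejoin the end of the same queue once, and leave after their second service. All three stations are critical, so this network is transient by Theorem 3.1.

**Proposition 4.1.** *For this network, the chain with generator $(L+L^*)/2$ is recurrent. In particular, the sector condition fails.*

*Proof.* First consider one station with $n$ customers. Let $\sigma_i=1$ if the customer in position $i$ is on its first pass, and $\sigma_i=-1$ otherwise. The words of length $n$ have total mass one, and under $m$ the signs are independent and uniform. Put
$$f=\frac n2+\sum_{i=1}^n\sigma_i\Big(\frac12-\frac i{n+1}\Big),\qquad\text{so that }\ \frac n4\le f\le\frac{3n}4 .$$
The increments of $f$ at an arrival, a feedback and a departure are, respectively,
$$\frac1{n+2}+\sum_{i=1}^n\frac{i\,\sigma_i}{(n+1)(n+2)},\qquad\sum_{i=2}^n\frac{\sigma_i}{n+1},\qquad-\frac1{n+1}+\sum_{i=2}^n\frac{(n+1-i)\,\sigma_i}{n(n+1)} .$$
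Each has second moment $O(1/(n+1))$.

Now let $f$ be the sum of these functions over the three stations, and let $|\xi|$ be the total number of customers. Then
$$\sum_{|\xi|=n}m(\xi)\,\Gamma(f,f)(\xi)\le C\sum_{n_1+n_2+n_3=n}\frac1{n_1+1}\le C(n+2)\log(n+2).$$
For $K\ge1$, the function $f_K=(1-K^{-1}\log\log(f+e))_+$ has finite support and equals one at $o$. Moreover,
$$\langle1,\Gamma(f_K,f_K)\rangle\le\frac C{K^2}\sum_{n\le4\exp(e^K)+1}\frac1{(n+2)\log(n+2)}\le\frac CK .$$
The left side is twice the Dirichlet energy of $f_K$ for the symmetrized chain. This chain is therefore recurrent, by the Dirichlet principle for reversible chains [8, Chapter 2]. ∎

## 5. Capacity estimates with summable errors

### 5.1. Equilibrium potential and flows

Let $\tau_o$ be the hitting time of $o$, and let $h_\epsilon(\xi)=\mathbb E^*_\xi[e^{-\epsilon\tau_o}]$. By the strong Markov property and (4.1), $h_\epsilon=c_\epsilon(\epsilon-L^*)^{-1}\mathbf 1_{\{o\}}$. Consequently
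$$0\le h_\epsilon\le1,\qquad(\epsilon-L^*)h_\epsilon=c_\epsilon\mathbf 1_{\{o\}},\qquad\|h_\epsilon\|_1=c_\epsilon/\epsilon,\tag{5.1}$$
and
$$\langle1,\Gamma^*(h_\epsilon,h_\epsilon)\rangle=-2\langle h_\epsilon,L^*h_\epsilon\rangle\le2c_\epsilon .\tag{5.2}$$
If $c_\epsilon\to0$, then the adjoint chain is also recurrent, and $h_\epsilon\uparrow1$ pointwise.

A *flow* is a real function $\theta(\xi,\xi')$ on the transitions of the adjoint chain. Its norm and divergence are defined by
$$\|\theta\|^2=\sum_{\xi,\xi'}m(\xi)q^*(\xi,\xi')\,\theta(\xi,\xi')^2,$$
$$\operatorname{div}\theta(\xi)=\sum_{\xi'}q^*(\xi,\xi')\,\theta(\xi,\xi')-\sum_{\xi'}q(\xi,\xi')\,\theta(\xi',\xi).$$

### 5.2. Upper and lower estimates

The next proposition adapts [11, Theorem 5.3] to resolvent potentials on an infinite state space. The function $g$ in part (2) plays the role of the test function in the Thomson principle of [12].

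**Proposition 5.1.**

1. *Let $f\in\ell^2(m)$ and $(\epsilon-L)f=u+v$, with $u\in\ell^1(m)$ and $v\in\ell^2(m)$. Then*
$$\big|c_\epsilon f(o)-\langle h_\epsilon,u\rangle\big|\le(c_\epsilon/\epsilon)^{1/2}\,\|v\|_2 .$$
2. *Suppose that $\|\theta\|<\infty$ and $g\in\ell^4(m)$, and that $u=\operatorname{div}\theta-Lg$ belongs to $\ell^1(m)$ with $\langle1,u\rangle\ne0$. Then the chain is transient.*

*Proof.* By (5.1), for every $f$ in some $\ell^p(m)$,
$$c_\epsilon f(o)=\langle h_\epsilon,(\epsilon-L)f\rangle.\tag{5.3}$$
Part (1) follows, since $\|h_\epsilon\|_2^2\le\|h_\epsilon\|_1=c_\epsilon/\epsilon$.

For part (2), use (4.1) and (5.2) to obtain
$$|\langle h_\epsilon,\operatorname{div}\theta\rangle|=\Big|\sum_{\xi,\xi'}m(\xi)q^*(\xi,\xi')\,\theta(\xi,\xi')\,[h_\epsilon(\xi)-h_\epsilon(\xi')]\Big|\le\|\theta\|\sqrt{2c_\epsilon}.$$
The rearrangement is justified because $h_\epsilon\in\ell^2(m)$. By (5.3) and Hölder's inequality,
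$$|\langle h_\epsilon,Lg\rangle|\le c_\epsilon|g(o)|+\epsilon\,\|g\|_4\,(c_\epsilon/\epsilon)^{3/4}.$$
If the chain were recurrent, both bounds would tend to zero with $\epsilon$. On the other hand, $\langle h_\epsilon,u\rangle\to\langle1,u\rangle\ne0$ by dominated convergence. This is a contradiction. ∎

## 6. Recurrence and transience of Kelly networks

### 6.1. Test functions and test flows

In this subsection no station is overloaded. For $d=1$ put
$$\beta_\epsilon=\epsilon^{-1/2},\qquad\vartheta=\kappa\sqrt{2/\Sigma_{11}},$$
and for $d=2$ put
$$\beta_\epsilon=\tfrac12\log(1/\epsilon),\qquad\vartheta=\frac{2\kappa}{\sqrt{\det\Sigma}}\arccos\frac{\Sigma_{12}}{\sqrt{\Sigma_{11}\Sigma_{22}}}.$$

**Proposition 6.1.** *Let $d\in\{1,2\}$. There are $u\in\ell^1(m)$ with $\langle1,u\rangle=\vartheta$ and, for small $\epsilon$, functions $f_\epsilon\in\ell^2(m)$ with the following properties as $\epsilon\to0$.*

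1. *$f_\epsilon(o)/\beta_\epsilon\to1$.*
2. *$(\epsilon-L)f_\epsilon=u_\epsilon+v_\epsilon$, where $u_\epsilon\to u$ in $\ell^1(m)$ and $\|v_\epsilon\|_2^2\le C\epsilon$.*

**Proposition 6.2.** *Let $d\ge3$. There are a flow $\theta$ and a function $g$ that satisfy the hypotheses of Proposition 5.1(2).*

These propositions are proved in Sections 7 and 8.

### 6.2. Proofs of Theorems 3.1 and 3.2

*Proof of Theorem 3.1.* If $\rho(j)>1$, then $Lw_j\ge\rho(j)-1>0$ by (2.4). The martingale $w_j(X_t)-\int_0^tLw_j(X_s)\,ds$ has bounded jumps and bounded jump rate, so it is $o(t)$ almost surely. Hence $w_j(X_t)\to\infty$ and the chain is transient.

Now suppose that no station is overloaded. If $d=0$, then $m$ is finite and the chain is positive recurrent. If $d\ge3$, it is transient by Propositions 6.2 and 5.1(2).

Let $d\in\{1,2\}$. Propositions 6.1 and 5.1(1) give
$$\big|c_\epsilon f_\epsilon(o)-\langle h_\epsilon,u_\epsilon\rangle\big|\le Cc_\epsilon^{1/2}.\tag{6.1}$$
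For small $\epsilon$, both $c_\epsilon$ and $\|u_\epsilon\|_1$ are bounded, the former by (2.5). Thus $c_\epsilon\beta_\epsilon$ is bounded, so $c_\epsilon\to0$ and the chain is recurrent. It is null recurrent because $m$ is infinite. ∎

*Proof of Theorem 3.2.* We now know that $c_\epsilon\to0$ and $h_\epsilon\uparrow1$. So (6.1) gives $c_\epsilon\beta_\epsilon\to\vartheta$. By (2.5),
$$\int_0^\infty e^{-\epsilon t}\,\mathbb P[T>t]\,dt=\frac{c_\epsilon-\epsilon}{\Lambda\epsilon}\sim\frac{\vartheta}{\Lambda\,\epsilon\,\beta_\epsilon}.$$

We use the following Tauberian theorem [5, Section XIII.5]. If a monotone function has Laplace transform asymptotic to $\epsilon^{-p}\ell(1/\epsilon)$, with $p>0$ and $\ell$ slowly varying, then the function is asymptotic to $t^{p-1}\ell(t)/\Gamma(p)$, where $\Gamma(p)$ is Euler's function. Taking $p=1/2$ for $d=1$ and $p=1$ for $d=2$ gives the two formulas. ∎

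## 7. Construction of the test functions

From now on, no station is overloaded and $d\ge1$. Write
$$\mathbf n=(n_j)_{j\in\mathcal C},\qquad\mathbf w=(w_j)_{j\in\mathcal C},\qquad r=1+\sum_{j\in\mathcal C}n_j,$$
and define the *boundary* by
$$\partial=\{\xi:\ n_j<n_0\text{ for some }j\in\mathcal C\}.$$
By (2.4),
$$1+|\mathbf w|\ge cr,\qquad L\mathbf w=\mathbf b,\quad\text{where }b_j=1-\phi_j(n_j).\tag{7.1}$$
In particular, $b_j=0$ unless $n_j<n_0$.

### 7.1. Estimates for the invariant measure

The *profile* of a linear statistic $N_u$ is the vector $(\sum_{k\in j}\rho_ku(k))_{j\in\mathcal C}$. We call $N_u$ *centered* if its profile is zero.

The profile of $n_j$ is the $j$th unit vector, and the profile of $w_i$ is the $i$th row of $B$. Thus the components of $\mathbf w-B\mathbf n$ are centered. Also, the components of $B^{-1}\mathbf w$ have the unit vectors as their profiles.

Every centered statistic is $O(Y)$, where
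$$Y=1+\sum_{j\notin\mathcal C}n_j+\sum_{j\in\mathcal C}\sum_{k\in j}|N_k-\rho_kn_j| .$$

**Lemma 7.1.** *For $p\ge0$ and $\varphi:\mathbb N\to[0,\infty)$,*
$$\langle Y^p,\varphi(r)\rangle\le C_p\sum_{s\ge1}s^{d-1+p/2}\varphi(s).$$
*If $d\ge2$, then also*
$$\langle\mathbf 1_\partial Y^p,\varphi(r)\rangle\le C_p\sum_{s\ge1}s^{d-2+p/2}\varphi(s).$$
*If $d=1$, then $m(\partial)<\infty$.*

*Proof.* For $z\in\mathbb Z_+^{\mathcal C}$, the mass $m(\mathbf n=z)$ is at most $\kappa$. It equals $\kappa$ if all $z_j\ge n_0$.

Condition on $\mathbf n=z$. The classes at a critical station $j$ are then independent with law $(\rho_k)_{k\in j}$. The lengths of the other queues have a law that does not depend on $z$ and has exponential tails. The conditional mean of $Y^p$ is therefore at most $C_pr^{p/2}$.

Finally, there are $O(s^{d-1})$ vectors $z$ with $r=s$. For $d\ge2$, only $O(s^{d-2})$ of them lie on the boundary. For $d=1$, the boundary consists of finitely many $z$. ∎

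**Lemma 7.2.** *If $\varphi$ is Lipschitz with compact support on $[0,\infty)^{\mathcal C}$, then*
$$\lim_{R\to\infty}R^{-d}\,\langle1,\varphi(\mathbf w/R)\rangle=\kappa\int_{[0,\infty)^{\mathcal C}}\varphi(Bz)\,dz .$$

*Proof.* Both $\varphi(\mathbf w/R)$ and $\varphi(B\mathbf n/R)$ vanish unless $r\le CR$, and they differ by $O(Y/R)$. By Lemma 7.1, replacing the first by the second changes the normalized sum by $O(R^{-1/2})$. What remains is a Riemann sum, up to a boundary contribution of order $1/R$. ∎

### 7.2. Removing the dependence on the classes in service

The quadratic variation of $\mathbf w$ depends on the classes in service. We remove this dependence with a perturbed test function, in the manner of [9]. The key point is that the perturbation can be chosen centered, for every discipline.

**Lemma 7.3.** *There are centered linear statistics $U_{ij}$, $i,j\in\mathcal C$, such that*
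$$\Gamma(w_i,w_j)+LU_{ij}=\Sigma_{ij}+O(\mathbf 1_\partial).$$

*Proof.* The function $\Gamma(w_i,w_j)$ is affine in the speeds $e_k$. Its value at $e=\rho$ is the left side of (2.2) with $u=G\mathbf 1_i$ and $u'=G\mathbf 1_j$, which equals $\Sigma_{ij}$. Hence, for some $v$,
$$\Gamma(w_i,w_j)=\Sigma_{ij}+\sum_k(e_k-\rho_k)v(k)=\Sigma_{ij}-LN_{Gv},$$
by (2.3). Let $a$ be the profile of $N_{Gv}$, and put $U_{ij}=N_{Gv}-a\cdot B^{-1}\mathbf w$. This statistic is centered. By (7.1), $LU_{ij}=LN_{Gv}+O(\mathbf 1_\partial)$. ∎

Smooth functions on $[0,\infty)^{\mathcal C}$ are evaluated at $\mathbf w$ unless another argument is shown. We write $|\cdot|_*$ for the supremum over the points of this orthant whose distance from $\mathbf w$ is at most the largest jump of $\mathbf w$.

For a centered $U$ and a smooth $\varphi$, the product rule gives $L(U\varphi)=\varphi\,LU+O(Y|\nabla\varphi|_*)$. Together with Lemma 7.3, this yields
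$$\varphi\,\Gamma(w_i,w_j)+L(U_{ij}\varphi)=\varphi\,\Sigma_{ij}+O\big(\mathbf 1_\partial|\varphi|+Y|\nabla\varphi|_*\big).\tag{7.2}$$

For a smooth $\Phi$, define the *corrected function*
$$\widehat\Phi=\Phi(\mathbf w)+\tfrac12\sum_{i,j}U_{ij}\,\partial_{ij}\Phi(\mathbf w).$$

**Lemma 7.4.** *We have $\widehat\Phi(o)=\Phi(0)$ and*
$$L\widehat\Phi=\tfrac12\sum_{i,j}\Sigma_{ij}\partial_{ij}\Phi+\mathbf b\cdot\nabla\Phi+O\big(\mathbf 1_\partial|\nabla^2\Phi|+Y|\nabla^3\Phi|_*\big).$$

*Proof.* Linear statistics vanish at $o$, which gives the first claim. By Taylor's formula and (7.1),
$$L[\Phi(\mathbf w)]=\mathbf b\cdot\nabla\Phi+\tfrac12\sum_{i,j}\Gamma(w_i,w_j)\,\partial_{ij}\Phi+O(|\nabla^3\Phi|_*).$$
Now apply (7.2) with $\varphi=\frac12\partial_{ij}\Phi$ and sum over $i,j$. ∎

### 7.3. Proof of Proposition 6.1: one critical station

Let $a=(2\epsilon/\Sigma_{11})^{1/2}$ and $\Phi(y)=\epsilon^{-1/2}e^{-ay}$, so that $\frac12\Sigma_{11}\Phi''=\epsilon\Phi$. Put $f_\epsilon=\widehat\Phi$. Then $f_\epsilon(o)=\beta_\epsilon$, and $f_\epsilon\in\ell^2(m)$ by Lemma 7.1. Lemma 7.4 gives
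$$(\epsilon-L)f_\epsilon=\sqrt{2/\Sigma_{11}}\;b_1e^{-aw_1}+O\big(\epsilon^{1/2}\mathbf 1_\partial+\epsilon Ye^{-aw_1}\big).$$
By (7.1) and Lemma 7.1, the error has $\ell^1(m)$ norm $O(\epsilon^{1/2}+\epsilon\cdot\epsilon^{-3/4})$. The first term converges in $\ell^1(m)$ to $u=\sqrt{2/\Sigma_{11}}\,b_1$, since $m(\partial)<\infty$. So property (2) holds with $v_\epsilon=0$.

It remains to compute $\langle1,u\rangle$. Let $m_n=m(n_1=n)$ and $m_{-1}=0$. Then $m_n\phi_1(n)=m_{n-1}$, so
$$\langle1,b_1\rangle=\sum_{n\ge0}(m_n-m_{n-1})=\kappa.$$
Hence $\langle1,u\rangle=\vartheta$. ∎

### 7.4. Proof of Proposition 6.1: two critical stations

#### A logarithmic harmonic function

Let $Q(y)=y\cdot B^{-1}y$, which is positive definite by Lemma 2.1. Write the antisymmetric part of $B^{-1}$ as $y\mapsto\eta\,(-y_2,y_1)$ with $\eta\in\mathbb R$. Put $\mathbf e(t)=(\cos t,\sin t)$. On the closed quadrant without the origin, define
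$$F_0(y)=\tfrac12\log Q(y)+\eta\int_0^{\arg y}\frac{dt}{Q(\mathbf e(t))}.$$
Up to a linear change of variables, this is the logarithmic function of Varadhan and Williams [13]. Direct differentiation gives
$$\nabla F_0(y)=\frac{B^{-1}y}{Q(y)},\qquad F_0(Ry)=F_0(y)+\log R .\tag{7.3}$$
Since $Q$ is homogeneous of degree two, the field $y/Q(y)$ is divergence-free in the plane. Therefore
$$\tfrac12\sum_{i,j}\Sigma_{ij}\partial_{ij}F_0=\nabla\cdot(B\nabla F_0)=0,\qquad\tfrac12\nabla F_0\cdot\Sigma\nabla F_0=\frac1Q .\tag{7.4}$$

Let $F$ be smooth on the closed quadrant and equal to $F_0$ for $|y|\ge1$. If $n_j<n_0$, then $(B^{-1}\mathbf w)_j=n_j+O(Y)=O(Y)$. Hence (7.1) and (7.3) give
$$\mathbf b\cdot\nabla F=O(\mathbf 1_\partial Yr^{-2}).\tag{7.5}$$
Here and below, the states with $|\mathbf w|\le1$ cause no difficulty, because $r$ is bounded on them.

#### Truncation

Fix a smooth $\chi$ with $\chi(t)=-t$ for $t\le0$ and $\chi(t)=0$ for $t\ge1$. Then $\int\chi''=1$. Put
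$$R=\epsilon^{-1/2},\qquad\Phi=\chi(F-\log R),\qquad f_\epsilon=\widehat\Phi .$$
For large $R$ we have $f_\epsilon(o)=\log R-F(0)$, which proves property (1).

The function $\Phi$ vanishes for $|y|\ge CR$. Uniformly in $R$, it satisfies
$$|\Phi(y)|\le C\Big(1+\log_+\frac R{1+|y|}\Big),\qquad|\nabla^s\Phi(y)|\le C(1+|y|)^{-s}\quad(s=1,2,3).$$
Lemma 7.1 shows that $f_\epsilon\in\ell^1(m)$ and
$$\|f_\epsilon\|_2^2\le C\sum_{s\le CR}\Big[s\big(1+\log_+(R/s)\big)^2+s^{-2}\Big]\le CR^2.\tag{7.6}$$

Let $\varphi=\chi''(F_0)/Q$. This function is smooth and has compact support away from the origin. Define $u_\epsilon$ by
$$Lf_\epsilon=\epsilon\,\varphi(\mathbf w/R)-u_\epsilon .\tag{7.7}$$
By Lemma 7.4 and (7.3)–(7.5),
$$|u_\epsilon|\le CY\big(\mathbf 1_\partial r^{-2}+r^{-3}\big).$$
The right side belongs to $\ell^1(m)$ by Lemma 7.1, because $\sum_ss^{-3/2}<\infty$.

For each fixed state, $u_\epsilon$ equals $u:=L\widehat F$ once $\epsilon$ is small enough. Thus $u_\epsilon\to u$ in $\ell^1(m)$. The remaining term is $v_\epsilon=\epsilon f_\epsilon-\epsilon\varphi(\mathbf w/R)$. By (7.6) and Lemma 7.1, $\|v_\epsilon\|_2^2\le C\epsilon^2R^2=C\epsilon$. This proves property (2).

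#### The constant

Since $f_\epsilon\in\ell^1(m)$, we have $\langle1,Lf_\epsilon\rangle=0$. By (7.7) and Lemma 7.2,
$$\langle1,u\rangle=\lim_{R\to\infty}R^{-2}\langle1,\varphi(\mathbf w/R)\rangle=\kappa\int_{[0,\infty)^2}\frac{\chi''(F_0(Bz))}{z\cdot Bz}\,dz .$$
Pass to polar coordinates. By (7.3), the radial integral equals $\int\chi''=1$. Therefore
$$\langle1,u\rangle=\kappa\int_0^{\pi/2}\frac{2\,dt}{\mathbf e(t)\cdot\Sigma\mathbf e(t)}=2\kappa\int_0^\infty\frac{ds}{\Sigma_{11}+2\Sigma_{12}s+\Sigma_{22}s^2}=\vartheta .$$
This completes the proof of Proposition 6.1. ∎

## 8. Construction of the test flow

Throughout this section $d\ge3$. We take a Euclidean flow of finite energy, supported in the interior of the cone of typical workloads, and lift it to the state space.

### 8.1. A radial vector field

Choose a smooth non-decreasing function $\omega_1$ with $\omega_1=0$ on $[0,1]$ and $\omega_1=1$ on $[2,\infty)$. Choose also a smooth function $\omega_2\ge0$ on the unit sphere, not identically zero, and supported in the open set where all coordinates of $B^{-1}y$ are positive. Put
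$$\Psi(y)=\omega_1(|y|)\,\omega_2\Big(\frac y{|y|}\Big)\frac y{|y|^d},\qquad\varphi=\nabla\cdot\Psi=\omega_1'(|y|)\,\omega_2\Big(\frac y{|y|}\Big)|y|^{1-d}.$$
The function $\varphi$ is smooth, non-negative and compactly supported, and
$$I:=\kappa\int_{[0,\infty)^{\mathcal C}}\varphi(Bz)\,dz>0 .$$

For $R\ge1$ let $\psi(y)=R^{1-d}\,\Sigma^{-1}\Psi(y/R)$. Then
$$\sum_{i,j}\Sigma_{ij}\,\partial_j\psi_i(y)=R^{-d}\varphi(y/R),\qquad|\nabla^s\psi|_*\le C(R+r)^{1-d-s}\quad(s=0,1,2).\tag{8.1}$$

Suppose that $\xi\in\partial$ and $\psi(\mathbf w)\ne0$, and choose $j\in\mathcal C$ with $n_j<n_0$. By the choice of $\omega_1$ and $\omega_2$,
$$c(R+r)\le(B^{-1}\mathbf w)_j=n_j+O(Y)\le CY.$$
Combining this with (8.1) gives
$$\mathbf 1_\partial|\psi|\le C\,\mathbf 1_\partial\,Y(R+r)^{-d}.\tag{8.2}$$

### 8.2. Lifting by the adjoint workload

Let $\mathbf w^*$ and $B^*$ be the workload vector and the matrix of the adjoint network. The matrix $B^*$ is invertible by Lemma 2.1. Put
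$$\widetilde{\mathbf w}=B(B^*)^{-1}\mathbf w^*,\qquad Z=\widetilde{\mathbf w}-\mathbf w .$$
The two networks have the same $\rho$, so $\widetilde w_i$ and $w_i$ have the same profile. Thus $Z$ is centered. Applying (7.1) to both networks, we get
$$Z=O(Y),\qquad L\mathbf w=O(\mathbf 1_\partial),\qquad L^*\widetilde{\mathbf w}=O(\mathbf 1_\partial).\tag{8.3}$$

Define the test flow and the test function by
$$\theta(\xi,\xi')=\psi(\mathbf w(\xi))\cdot\big[\widetilde{\mathbf w}(\xi')-\widetilde{\mathbf w}(\xi)\big],\qquad g=\psi\cdot Z-\sum_{i,j}U_{ij}\,\partial_j\psi_i .$$

**Lemma 8.1.** *We have*
$$\operatorname{div}\theta-Lg=R^{-d}\varphi(\mathbf w/R)+O\big(\mathbf 1_\partial Y(R+r)^{-d}+Y(R+r)^{-d-1}\big).$$

*Proof.* By the definition of the divergence,
$$\begin{aligned}\operatorname{div}\theta(\xi)&=\psi\cdot L^*\widetilde{\mathbf w}+\sum_{\xi'}q(\xi,\xi')\,\psi(\mathbf w(\xi'))\cdot\big[\widetilde{\mathbf w}(\xi')-\widetilde{\mathbf w}(\xi)\big]\\&=\psi\cdot L^*\widetilde{\mathbf w}+\psi\cdot L\widetilde{\mathbf w}+\sum_i\Gamma(\psi_i,\widetilde w_i).\end{aligned}$$
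Substitute $\widetilde{\mathbf w}=\mathbf w+Z$ in the last two terms, and apply the product rule to $\psi\cdot Z$. This gives
$$\operatorname{div}\theta=\psi\cdot(L^*\widetilde{\mathbf w}+L\mathbf w)-Z\cdot L\psi+L(\psi\cdot Z)+\sum_i\Gamma(\psi_i,w_i).\tag{8.4}$$

The first term is $O(\mathbf 1_\partial|\psi|)$ by (8.3). By Taylor's formula and (8.3), the second term is $O(\mathbf 1_\partial Y|\nabla\psi|+Y|\nabla^2\psi|_*)$. For the last term, Taylor's formula and (7.2) give
$$\begin{aligned}\sum_i\Gamma(\psi_i,w_i)&=\sum_{i,j}\partial_j\psi_i\;\Gamma(w_i,w_j)+O(|\nabla^2\psi|_*)\\&=\sum_{i,j}\Sigma_{ij}\,\partial_j\psi_i-L\Big(\sum_{i,j}U_{ij}\,\partial_j\psi_i\Big)+O\big(\mathbf 1_\partial|\nabla\psi|+Y|\nabla^2\psi|_*\big).\end{aligned}$$
Insert these estimates into (8.4), and use (8.1) and (8.2). ∎

*Proof of Proposition 6.2.* The jumps of $\widetilde{\mathbf w}$ are bounded, and $|g|\le CY(R+r)^{1-d}$. Since $d\ge3$, Lemma 7.1 gives
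$$\|\theta\|^2\le C\sum_{s\ge1}s^{d-1}(R+s)^{2-2d}<\infty,\qquad\|g\|_4^4\le C\sum_{s\ge1}s^{d+1}(R+s)^{4-4d}<\infty .$$
By the same lemma, the error term in Lemma 8.1 has $\ell^1(m)$ norm at most
$$C\sum_{s\ge1}\Big[s^{d-3/2}(R+s)^{-d}+s^{d-1/2}(R+s)^{-d-1}\Big]\le CR^{-1/2}.$$
Thus $u=\operatorname{div}\theta-Lg$ belongs to $\ell^1(m)$. By Lemma 7.2, $\langle1,u\rangle\to I>0$ as $R\to\infty$. Any sufficiently large $R$ therefore gives the required pair $(\theta,g)$. ∎
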